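\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
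\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title{Reflections, logarithmic comparison and tautological systems\\ of reductive linear free divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study reductive linear free divisors by means of reflections, which combine castling transformations with partial Fourier transformations. If no simple factor of the group acts through certain alternating representations, finitely many reflections lead to a strongly Koszul linear free divisor. We deduce that these divisors are strongly Euler homogeneous and satisfy the logarithmic comparison theorem, as conjectured by Granger, Mond, Nieto and Schulze. Their tautological systems are holonomic and underlie mixed Hodge modules, although the group may have infinitely many orbits.
\end{abstract}

\section{Introduction}

This paper deals with the $\cD$-modules attached to a linear free divisor when no finiteness condition is imposed on its orbits. A reduced divisor $D=\{h=0\}\subset V=\C^n$ is \emph{linear free} if its logarithmic vector fields have a basis of linear vector fields \cite{BM}. The identity component $G_D$ of its linear stabilizer then has dimension $n$ and is transitive on $V\setminus D$. One calls $D$ reductive if $G_D$ is reductive. The divisor is \emph{strongly Koszul} (SK) exactly when the subgroup $A_D$ fixing $h$ has finitely many orbits in $D$ \cite[Proposition 7.2]{GS}.

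Narv\'aez Macarro and Sevenheck \cite{NS} attached a tautological system to each reductive linear free divisor and showed, under (SK), that it underlies a mixed Hodge module. The hypothesis provides regular sequences of symbols, and hence acyclic Spencer complexes. It is restrictive: it already fails for the product of the maximal minors of a generic $m\times(m+1)$ matrix when $m\ge3$.

The same complexes govern the \emph{logarithmic comparison theorem}, the assertion that $\Omega^\bullet(\log D)\to\Omega^\bullet(*D)$ is a quasi-isomorphism. It is known for locally quasi-homogeneous free divisors \cite{CNM} and under (SK) \cite{Nar}. Granger, Mond, Nieto and Schulze \cite{GMNS} proved its global version for reductive linear free divisors. They conjectured that every linear free divisor satisfies the local version and is \emph{strongly Euler homogeneous}: at each $v\in D$ there is a vector field $\delta$ vanishing at $v$ with $\delta(h)=h$. The two properties are equivalent for Koszul free reductive linear free divisors \cite{GS}. Del Valle Rodr\'iguez \cite{dV} gave a non-reductive counterexample to the conjecture. To our knowledge the reductive case is open, even for Koszul free divisors.

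We prove it under a condition on the types of representations that occur, with no condition on their multiplicities or on the orbits. Call a simple factor $S$ of $G_D$ \emph{alternating} in the following cases, where modules are taken up to duality:
\begin{itemize}
\item $S=\Sp_{2m}$ with $m\ge2$, and $V|_S$ contains $\C^{2m}$;
\item $S=\SL_m$ with $m\ge5$ and $V|_S$ contains $\Lambda^2\C^m$, or $S=\SL_6$ and $V|_S$ contains $\Lambda^3\C^6$;
\item $S=\SL_4$, and $V|_S$ contains both $\C^4$ and $\Lambda^2\C^4$.
\end{itemize}
There is no alternating factor if $V$ is a sum of tensor products of standard representations of groups $\SL_m$ and $\SO_m$, their duals and their symmetric powers. This includes all quiver discriminants. Spin groups and exceptional groups may act arbitrarily, apart from the cases $\Spin_5=\Sp_4$ and $\Spin_6=\SL_4$ listed above.

A \emph{reflection} replaces some summands of $V$ by their duals and then applies a castling transformation that lowers the dimension. The result need not be prehomogeneous. Nevertheless, we have the following structure theorem.

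\begin{theorem}[see Corollary \ref{cor:SK} and Theorem \ref{thm:R}]\label{thm:A}
Let $D\subset V$ be a reductive linear free divisor without alternating factor. Then finitely many reflections transform $(G_D,V)$ into $(G_{D'},V')$, where $D'\subset V'$ is a strongly Koszul reductive linear free divisor (possibly $V'=0$).
\end{theorem}

We can transport enough information along the reflections to obtain the following statement, in which $b_h$ is the Bernstein--Sato polynomial of $h$.

\begin{theorem}[see Corollary \ref{cor:SEH} and Theorem \ref{thm:Spencer}]\label{thm:B}
Let $D$ be as in Theorem \ref{thm:A}. Then $D$ is strongly Euler homogeneous and satisfies the logarithmic comparison theorem. Moreover, if $b_h(s-j)\ne0$ for all integers $j\ge1$, the Spencer complex of the linear vector fields tangent to $D$, twisted by $h^s$, is a free resolution of $\cO_V(*D)h^s$.
\end{theorem}

This removes (SK) from the main theorem of \cite{NS} for these divisors, with no loss in the range of parameters.

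\begin{theorem}[see Theorem \ref{thm:taut}]\label{thm:C}
Let $D$ be as in Theorem \ref{thm:A}, and let $\beta_0\notin\bigcup_{l\ge0}\bigl(l+n\cdot\{\text{roots of }b_h\}\bigr)$. Then the tautological system of $D$ with parameter $\beta_0$ is holonomic. If $\beta_0\in\Z$, it underlies a mixed Hodge module.
\end{theorem}

The three theorems also hold for a divisor with alternating factors whenever it satisfies the numerical condition (R) of Section \ref{sec:refl}. That condition can fail, as the remark at the end of the paper shows, and we do not settle the conjecture in that case.

Reflections are modelled on the castling transformations of \cite{SK} and the reflection functors for quiver varieties \cite{Maf,Nak}. A quantum version of the latter appears in \cite{BL}. In Section \ref{sec:large} we show that if the Dynkin index is at least one on every simple factor, then the moment map is flat and there are finitely many orbits. This plays the role of Crawley-Boevey's theorem on the fundamental region of a quiver \cite{CB}. Our proof combines a trace identity, in the spirit of \cite{AVE}, with Grothendieck's connectedness theorem. In Section \ref{sec:small} we use the reducedness of $h$ to exclude factors of smaller index. The last two sections treat the $\cD$-modules.

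We now fix notation. Let $G$ be a connected reductive group, considered up to isogeny, acting on $V$ with finite kernel. Put $\fz^*=(\fg/[\fg,\fg])^*$ and $M=V\oplus V^*$. The moment map $\mu\colon M\to\fg^*$ is given by $\mu(x,y)(\xi)=y(\xi x)$. For $\xi\in\fg$, let $\xi_V$ be the vector field with $(\xi_Vf)(v)=-df_v(\xi v)$. A function has \emph{weight} $\theta\in\fz^*$ if $\xi_Vf=\theta(\xi)f$ for all $\xi$. We put $\kappa=-\tr_V$. If $\dim G=\dim V$, the determinant $h(v)$ of the map $\fg\to V$, $\xi\mapsto\xi v$, has weight $\kappa$. We also put
\[
Q_V(\xi)=\tr_V(\xi^2)-\tr_\fg(\operatorname{ad}(\xi)^2),
\]
and regard it as a quadratic form on real cocharacters. It depends only on $M$ and is positive definite on the centre. On a simple factor $S$ it is $\ind_S(V)-1$ times the Killing form, which defines the \emph{index} $\ind_S(V)$. Thus $Q_V\ge0$ if and only if all indices are at least one.

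An orbit is \emph{stable} if it is closed and has finite stabilizers. For a rational character $\theta$, a point is $\theta$-semistable if some polynomial of weight $j\theta$, $j>0$, does not vanish at it. An orbit is \emph{$\theta$-polystable} if it is closed in the $\theta$-semistable locus, and \emph{$\theta$-stable} if moreover its stabilizers are finite.

\section{Moment maps and reflections}\label{sec:refl}

Fix a maximal compact subgroup $K\subset G$ and a $K$-invariant Hermitian product on $V$. Write $y\in V^*$ as $\langle\,\cdot\,,z\rangle$ with $z\in V$, and put $\mu_{\mathbb R}(x,y)(\xi)=\langle\xi x,x\rangle-\langle\xi z,z\rangle$. For real $\tau\in\fz^*$, direct substitution shows that the $K$-equivariant involution
\[
\rho\colon(x,z)\longmapsto\tfrac1{\sqrt2}(x+z,\;x-z)
\]
exchanges the sets $\{\mu=\tau,\ \mu_{\mathbb R}=0\}$ and $\{\mu=0,\ \mu_{\mathbb R}=2\tau\}$. The Kempf--Ness theorem \cite{King} gives the following standard consequence.

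\begin{lemma}\label{lem:rot}
For rational $\theta$, the map $\rho$ induces a bijection between the closed orbits in $\mu^{-1}(-\theta)$ and the $\theta$-polystable orbits in $\mu^{-1}(0)$. Stable orbits correspond to $\theta$-stable ones.
\end{lemma}

\begin{definition}
A triple $(G,V,\theta)$ is \emph{rigid} if
\begin{enumerate}
\item[(i)] $\dim G=\dim V$;
\item[(ii)] $V$ is a sum of irreducible modules $V_i$ such that the image of $G$ contains the scalars on each $V_i$ separately;
\item[(iii)] $\mu^{-1}(0)$ contains a $\theta$-stable orbit.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:LFD}
Let $D$ be a reductive linear free divisor. Then $(G_D,V,\kappa)$ is rigid, and $(v,0)$ is $\kappa$-stable for every $v\notin D$. Outside a closed subset of $V$ of codimension at least two, all stabilizers $\fg_v$ consist of semisimple elements.
\end{lemma}

\begin{proof}
The scalars on the $V_i$ commute with $G_D$. So they preserve the open orbit and belong to $G_D$. The orbit of $(v,0)$ is closed in $\{h\ne0\}\subset M$, which proves (iii).

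At a smooth point $v$ of $D$ the determinant $h$ vanishes to order one. Hence $\fg_v=\C\xi$ is a line, and $\xi$ acts non-trivially on the line $V/\fg v$. So $\xi$ is not nilpotent. Since $\fg_v$ is algebraic, $\xi$ is semisimple.
\end{proof}

Call a simple factor $S=\SL_m$ \emph{standard} if every non-trivial irreducible summand of $V|_S$ is $\C^m$ or its dual. If there are $N$ such summands, then $\ind_S(V)=N/2m$.

Let $(G,V,\theta)$ be rigid, with a standard factor such that $N<2m$. Replacing a summand $V_i$ by its dual changes neither $M$ nor $\mu$. Using this and (ii), we may write
\[
G=\GL_m\times H,\qquad V=E\oplus V'',\qquad E=\Hom(A,\C^m),\qquad \dim A=N,
\]
where $H$ acts on $A$ and $V''$. For $x\in E$ and $y\in\Hom(\C^m,A)$, the $\mathfrak{gl}_m$-component of $\mu$ is $xy$. The restriction of $\theta$ to $\mathfrak{gl}_m$ is a multiple $\theta_m$ of the weight of the maximal minors of $x$.

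Suppose that $\theta_m=0$. The Hilbert--Mumford criterion for cocharacters of $\GL_m$ shows that $x$ is surjective and $y$ is injective at a $\theta$-stable point. Then $xy=0$ gives $N\ge2m$, a contradiction. After dualizing $E$ if necessary, we therefore have $\theta_m>0$. It follows that $x$ is surjective at every $\theta$-semistable point, so that $m'=N-m$ satisfies $0\le m'<m$. Put
\[
G'=\GL_{m'}\times H,\qquad V'=E'\oplus V'',\qquad E'=\Hom(A^*,\C^{m'}).
\]
The surjective maps in $E$ and in $E'$ form principal bundles over the same Grassmannian $\Gr$. The character $\theta$ defines an $H$-linearized line bundle $\mathcal L$ on $\Gr$. Let $\theta'$ be the character of $G'$ that defines the same linearized bundle. We call $(G',V',\theta')$ the \emph{reflection} of $(G,V,\theta)$ at $S$.

\begin{proposition}\label{prop:refl}
The triple $(G',V',\theta')$ is rigid, and $\dim V'<\dim V$. The $\theta$-polystable orbits in $\mu^{-1}(0)$ correspond bijectively to the $\theta'$-polystable orbits in $\mu'^{-1}(0)$.
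\end{proposition}

\begin{proof}
Conditions (i) and (ii) and the inequality are immediate. We have identifications
\begin{equation}\label{eq:Gr}
\{x\text{ onto},\ xy=0\}/\GL_m\times T^*V''\;=\;T^*\Gr\times T^*V''\;=\;\{x'\text{ onto},\ x'y'=0\}/\GL_{m'}\times T^*V''.
\end{equation}
They commute with $\GL(A)\times\GL(V'')$, with the scaling of cotangent vectors, and with the moment maps of $H$. The variety in the middle is the Proj of the ring of $\GL_m$-semi-invariants on $\{xy=0\}\times T^*V''$. So for large divisible $j$, the functions of weight $j\theta$ on that set are the $H$-invariant sections of $\mathcal L^j$. The same holds for $V'$. Hence the semistable loci correspond under \eqref{eq:Gr}, as do their closed orbits and the stabilizers.
\end{proof}

Every sequence of reflections therefore stops, at a triple whose standard factors all have index at least one. We say that a reductive linear free divisor satisfies (R) if the following holds.
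\begin{itemize}
\item[(R)] Some sequence of reflections leads from $(G_D,V,\kappa)$ to a triple in which \emph{every} simple factor has index at least one.
\end{itemize}

\section{Representations of index at least one}\label{sec:large}

\begin{theorem}\label{thm:flat}
Suppose that $\dim G=\dim V=n$, that $Q_V\ge0$, and that $Y=\mu^{-1}(\fz^*)$ contains a stable orbit. Then $G$ has an open orbit in $V$, the map $\mu$ is flat, the scheme $Y$ is reduced and irreducible, and $\C[Y]^G=\C[\fz^*]$. In particular, $\mu^{-1}(\tau)$ contains exactly one closed orbit for each $\tau\in\fz^*$.
\end{theorem}

\begin{proof}
We argue by induction on $n$, and put $k=\dim\fz^*$.

\emph{Step 1: the open orbit.} The stable points form an open set on which $\mu$ is smooth. So we can choose a rational $\tau=\tr_V+\varepsilon$, with $\varepsilon$ arbitrarily small, such that $\mu^{-1}(\tau)$ contains a stable orbit. Lemma \ref{lem:rot} gives a point $p=(x,y)$ with finite stabilizer, $\mu(p)=0$ and $\mu_{\mathbb R}(p)=2\tau$. For dimension reasons, the sequence
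\[
0\longrightarrow\fg\longrightarrow M\xrightarrow{\,d\mu_p\,}\fg^*\longrightarrow0
\]
is exact. As $(0,y)\in\ker d\mu_p$, there is $\lambda\in\fg$ with $\lambda x=0$ and $\lambda y=-y$. Then
\begin{equation}\label{eq:neg}
2\tau(\lambda)=-\|y\|^2.
\end{equation}
The element $\exp(2\pi i\lambda)$ fixes $p$, and the orders of the finite stabilizers in $M$ are bounded. So $d\lambda$ is a cocharacter for some integer $d>0$ independent of $\tau$.

Decomposed into eigenspaces of $\lambda$, the exact sequence becomes
\[
0\longrightarrow\fg_j\longrightarrow V_j\oplus(V_{1-j})^*\longrightarrow(\fg_{1-j})^*\longrightarrow0 .
\]
Multiply the resulting equalities of dimensions by $(j-\frac12)^2$ and sum over $j$. This gives $\tr_V(\lambda-\frac12)^2=\tr_\fg(\operatorname{ad}\lambda-\frac12)^2$, that is,
\[
Q_V(\lambda)=\tr_V(\lambda).
\]
Let $\lambda_z$ be the central component of $\lambda$, and use the norm defined by $Q_V$ on the centre. Since $Q_V\ge0$,
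\[
\tau(\lambda)=Q_V(\lambda)+\varepsilon(\lambda_z)\ge|\lambda_z|\,\bigl(|\lambda_z|-|\varepsilon|\bigr).
\]
As $\lambda_z$ lies in a fixed lattice, the right-hand side is non-negative for small $\varepsilon$. So \eqref{eq:neg} forces $y=0$. Hence $x$ has finite stabilizer, and its orbit $U$ is open. Moreover, the stable point $\rho(p)\in Y$ lies over $U$.

\emph{Step 2: the main component.} For $v\in U$ and $\tau\in\fz^*$ there is a unique covector $\sigma_\tau(v)$ with $\mu(v,\sigma_\tau(v))=\tau$, and it is linear in $\tau$. Thus $Y\cap(U\times V^*)\cong U\times\fz^*$. Its closure $W$ is a component of $Y$ of dimension $n+k$, and it contains stable points.

An invariant polynomial evaluated at $(v,\sigma_\tau(v))$ is independent of $v$ and polynomial in $\tau$. Therefore $\C[W]^G=\C[\fz^*]$, and $W_0=W\cap\mu^{-1}(0)$ lies in the null cone of $M$. By the Hilbert--Mumford criterion, $W_0$ is covered by finitely many sets $G\cdot(M_{>0}\cap\mu^{-1}(0))$, where $M_{>0}$ is the positive part of $M$ for some cocharacter. These sets are isotropic, because $M_{>0}$ is isotropic and the orbits in $\mu^{-1}(0)$ are isotropic and orthogonal to $\ker d\mu$. So $\dim W_0\le n$.

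It now suffices to show that $Y=W$ as sets. Indeed, $\mu^{-1}(0)$ then has dimension $n$, so $\mu$ is flat. Moreover, $Y$ is then a generically reduced complete intersection, hence reduced.

\emph{Step 3: the case $k\le1$.} If $k=0$, then $\tau=0$ in Step 1. So $U$ is closed, and $V=0$.

Let $k=1$. We first show that $V$ is irreducible. Otherwise, enlarge $G$ by the scalars on the irreducible summands. The generic stabilizer in the larger Lie algebra $\tilde\fg$ is non-zero and meets $[\fg,\fg]$ trivially. So it is toral and contains a cocharacter $\lambda$ with $\lambda_z\ne0$. Since $V$ is a quotient of $\tilde\fg$ by a subspace on which $\lambda$ acts trivially, $Q_V(\lambda)=0$. This contradicts $Q_V(\lambda)\ge|\lambda_z|^2$.

As $Q_V\ge0$, no castling transformation lowers the dimension of $V$. By the classification in \cite[\S7]{SK} (see also \cite{BG}), the reduced irreducible prehomogeneous spaces with finite generic stabilizer are
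\[
(\GL_1,\C),\quad(\GL_2,\Sym^3\C^2),\quad(\SL_3\times\GL_2,\Sym^2\C^3\otimes\C^2),\quad(\SL_5\times\GL_4,\Lambda^2\C^5\otimes\C^4).
\]
Each is the pair $(\mathfrak e_0,\mathfrak e_2)$ for the grading of a simple Lie algebra $\mathfrak e$, of type $A_1$, $G_2$, $F_4$ or $E_8$, by the semisimple element $\eta$ of an $\mathfrak{sl}_2$-triple. In particular there are finitely many orbits \cite{Vin}.

Let $e\in\mathfrak e_2\setminus U$. Complete it to a triple $(e,\eta',f)$ with $\eta'\in\mathfrak e_0$ and $f\in\mathfrak e_{-2}$, taking $\eta'=f=0$ if $e=0$. We have $\eta'\ne\eta$, since otherwise $[\mathfrak e_0,e]=\mathfrak e_2$. The element $\eta-\eta'$ centralizes the triple, so it is orthogonal to $\eta'$ for the Killing form. Hence $(\eta,\eta-\eta')=(\eta-\eta',\eta-\eta')>0$. The character $(\eta,\,\cdot\,)$ is thus non-zero on $\fg_e$, and $[\fg,\fg]e=\fg e$. So the part of $Y$ over the orbit of $e$ is its conormal bundle, of dimension $n$. Every component of $Y$ has dimension at least $n+1$, whence $Y=W$.

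\emph{Step 4: the case $k\ge2$.} Suppose that the union $Y'$ of the other components is non-empty. The cone $Y\subset\C^{2n}$ is defined by $n-k$ equations. Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA} gives
\[
\dim(W\cap Y')\ge n+k-1>n\ge\dim W_0 .
\]
Hence $W\cap Y'$ contains a point $p$ with closed orbit and $\mu(p)\ne0$. The group $L=G_p^\circ$ is reductive, and $L\ne G$.

Let $\Sigma=(\fg p)^\perp/\fg p$, so that $M\cong\Sigma\oplus(\fg/\fl)^{\oplus2}$ as $L$-modules. Every irreducible module of symplectic type has even multiplicity in $M$, and therefore in $\Sigma$. So $\Sigma\cong V_1\oplus V_1^*$ for some $L$-module $V_1$. The decomposition of $M$ shows that $\dim V_1=\dim L<n$ and $Q_{V_1}=Q_V|_\fl\ge0$.

We use the symplectic slice theorem \cite{Los,May}. It identifies a saturated analytic neighbourhood of $Gp$ with one of the zero section in $G\times_{G_p}(\fl^\perp\oplus\Sigma)$, where $\mu-\mu(p)$ becomes $[g,\eta,\nu]\mapsto\operatorname{Ad}^*(g)(\eta+\mu_\Sigma(\nu))$. Consequently, the germ $(Y,p)$ is the product of a smooth germ with $(\mu_\Sigma^{-1}(\Theta),0)$, where $\Theta$ is the image of $\fz^*$ in $\fl^*$.

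Stable points are dense in $W$, so $\mu_\Sigma^{-1}(\Theta)$ contains a stable $L$-orbit. By induction, $\mu_\Sigma^{-1}(\Theta)\to\Theta$ is flat and each fibre contains just one closed orbit. For a general fibre this orbit is stable, and hence it is the whole fibre. So the cone $\mu_\Sigma^{-1}(\Theta)$ is irreducible, and therefore analytically irreducible at its vertex. This contradicts $p\in W\cap Y'$.
\end{proof}

\begin{lemma}\label{lem:Euler}
Suppose that $\dim G=\dim V$, that $h\ne0$, and that $\mu^{-1}(-\kappa)$ contains only one closed orbit. Then $\kappa|_{\fg_v}\ne0$ whenever $h(v)=0$.
\end{lemma}

\begin{proof}
The graph of $d\log h$ over $\{h\ne0\}$ is an $n$-dimensional orbit in $\mu^{-1}(-\kappa)$. It is closed, since $d\log h$ has a pole on every curve that meets $\{h=0\}$ without lying in it. It cannot lie in the closure of another orbit, so it is the whole fibre. If $\kappa$ vanishes on $\fg_v$, there is a covector $y$ with $\mu(v,y)=-\kappa$, and hence $h(v)\ne0$.
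\end{proof}

\begin{corollary}\label{cor:SK}
Under the hypotheses of Theorem \ref{thm:flat}, $\{h=0\}$ is a strongly Koszul linear free divisor with group $G$. This applies to the last triple in \textup{(R)}.
\end{corollary}

\begin{proof}
The union $\mu^{-1}(0)$ of the conormal bundles of the orbits has dimension $n$, so there are finitely many orbits. Let $v$ lie in an orbit of codimension one. By Lemma \ref{lem:Euler}, $\fg_v$ is spanned by a cocharacter $\lambda$. If $\lambda$ acted trivially on $V/\fg v$, then $G\cdot V^\lambda$ would be dense, which is impossible. So $h$ vanishes to order one at $v$. By Saito's criterion \cite{Sai}, the fields $\xi_V$ form a basis of the logarithmic vector fields.

Lemma \ref{lem:Euler} also shows that $(\ker\kappa)v=\fg v$ on the divisor. So $A_D$ has the same orbits there as $G$. The last assertion follows from Lemma \ref{lem:rot}.
\end{proof}

\begin{corollary}\label{cor:SEH}
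A reductive linear free divisor satisfying \textup{(R)} is strongly Euler homogeneous.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:rot}, Proposition \ref{prop:refl} and Theorem \ref{thm:flat}, the fibre $\mu^{-1}(-\kappa)$ contains one closed orbit. For $v\in D$, Lemma \ref{lem:Euler} gives $\xi\in\fg_v$ with $\xi_Vh=h$.
\end{proof}

\section{Simple factors of small index}\label{sec:small}

The aim of this section is the following result.

\begin{theorem}\label{thm:R}
A reductive linear free divisor without alternating factor satisfies \textup{(R)}.
\end{theorem}

We will show that a non-standard factor of index less than one produces nilpotent stabilizers in codimension one. For a module $R$ over a reductive group, let $Z(R)\subset R$ be the closed set of vectors killed by a non-zero nilpotent element of the Lie algebra.

Call $v\in R$ an \emph{$\SL_2$-point} if its orbit is closed, the identity component of its stabilizer is $\SL_2$, and the slice representation is $\C^2\oplus\C^2$ plus a trivial module. By Luna's slice theorem, $Z(R)$ is then locally the product of a smooth germ with the cone $\{\det=0\}\subset\C^2\oplus\C^2$. So $Z(R)$ has a component of codimension one which is singular at $v$.

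Call $R$ \emph{degenerate} if $Z(R)=R$ or $R$ has an $\SL_2$-point. A module is degenerate if one of its slice representations is. Note also that for a slice $(L,\Sigma)$ at a closed orbit we have $Q_\Sigma=Q_R|_\fl$.

\begin{lemma}\label{lem:orth}
Let $R$ be an orthogonal module of a non-trivial connected reductive group, with $Q_R$ negative definite. Then $R$ is degenerate.
\end{lemma}

\begin{proof}
Let a maximal compact subgroup act on a real form $R_{\mathbb R}$. Choose $v\in R_{\mathbb R}$ whose stabilizer has minimal positive dimension, and let $L$ be its identity component. The complex orbit of $v$ is closed. Since the form of the slice is negative definite, $L$ is semisimple.

Let $\Sigma'$ be the non-trivial part of the real slice. If $\Sigma'=0$, then $Z(R)=R$. Otherwise, by minimality, $L$ acts on $\Sigma'\setminus\{0\}$ with finite stabilizers. So $L$ has rank one and $\Sigma'$ has no zero weight. The index being less than one, $\Sigma'\otimes\C=(\C^2)^q$ with $q\le3$. Orthogonality gives $q=2$.
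\end{proof}

The irreducible modules of index less than one are listed in \cite{AVE,Ela}. For a non-alternating group the following remain, up to duality and outer automorphisms. Indices are given in brackets.
\begin{center}
\begin{tabular}{ll}
$\SL_m$ & $\C^m\ [\frac1{2m}]$,\quad $\Sym^2\C^m\ [\frac{m+2}{2m}]$,\quad $\Lambda^2\C^4\ [\frac14]$,\quad $\Lambda^3\C^7\ [\frac57]$,\quad $\Lambda^3\C^8\ [\frac{15}{16}]$\\[3pt]
$\Sp_{2m}$ & $\Lambda^2_0\C^{2m}\ [\frac{m-1}{m+1}]$,\quad $\Lambda^3_0\C^6\ [\frac58]$\\[3pt]
$\Spin_m$, $m\ge7$ & $\C^m\ [\frac1{m-2}]$,\quad spinors $[\frac{c}{m-2}]$, with $c=1,1,2,2,4,4,8,8$ for $m=7,\dots,14$\\[3pt]
$G_2,F_4,E_6,E_7$ & $\C^7\ [\frac14]$,\quad $\C^{26}\ [\frac13]$,\quad $\C^{27}\ [\frac14]$,\quad $\C^{56}\ [\frac13]$
\end{tabular}
\end{center}
In the next two lemmas, $S$ is simple and $R$ is an $S$-module of index less than one for which $S$ is neither standard nor alternating.

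\begin{lemma}\label{lem:table}
The module $R$ is a direct summand of a degenerate module $\hat R$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:orth}, it suffices to find $\hat R\supset R$ of index less than one with an orthogonal slice for a stabilizer of positive dimension. If $R$ is orthogonal, take the slice at $0$. This covers $\Spin_7$, $\Spin_8$, $\Spin_9$, $G_2$ and $F_4$, and sums of vector representations or of copies of $\Lambda^2\C^4$ or $\Lambda^2_0\C^{2m}$.

Suppose that $R$ contains $\Sym^2\C^m$, $\Lambda^3\C^7$, $\Lambda^3\C^8$, $\Lambda^3_0\C^6$, $\C^{27}$ or $\C^{56}$, or a dual of these. Take $\hat R=R$ and a general vector of that summand. Its orbit is closed, with connected stabilizer $\SO_m$, $G_2$, $\mathrm{PGL}_3$, $\SL_3$, $F_4$ or $E_6$ respectively \cite{SK}. Up to trivial modules, the slice consists respectively of at most $m-3$ copies of $\C^m$, of copies of $\C^7$, of nothing, of nothing, of copies of $\C^{26}$, or of at most one copy of $\C^{27}\oplus(\C^{27})^*$. So it is orthogonal. In the first case a general point of the slice is fixed by $\SO_3$, so $Z(R)=R$.

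There remains $\Spin_m$, $10\le m\le14$, with spinors in $R$. If $m=10$, or if $m\le12$ and there is only one spinor, we can add vectors so as to have at least $m-9$ of them while keeping the index below one. The stabilizer of $m-9$ general vectors is $\Spin_9$, all of whose modules are orthogonal. In the other cases we can similarly arrange to have at least $m-11$ vectors. Their stabilizer is $\Spin_{11}$, and the spinors restrict to the orthogonal module $\C^{32}\oplus\C^{32}$.
\end{proof}

Let $R_i$ be the non-trivial irreducible constituents of $R$ up to duality, and let $b_i$ be the number of summands isomorphic to $R_i$ or $R_i^*$. The table shows that $b_i<\dim R_i$. For $a_i+a_i'\le b_i$, put
\[
V_0=\bigoplus_iR_i^{a_i}\oplus(R_i^*)^{a_i'},\qquad\Pi=\prod_i\SL(R_i).
\]

\begin{lemma}\label{lem:pair}
Let $v_0\in V_0$ consist, for each $i$, of $a_i$ linearly independent vectors and $a_i'$ linearly independent covectors. Then $Z(V_0)$, formed with respect to $S$, meets $O=\Pi v_0$ in codimension at most one.
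\end{lemma}

\begin{proof}
After dualizing summands of $R$, we may assume that $V_0$ is a summand of $R$, so that $\hat R=V_0\oplus V_1$. We have $Z(\hat R)\subset Z(V_0)\times V_1$. If $Z(V_0)=V_0$ there is nothing to prove. Otherwise $\hat R$ has an $\SL_2$-point $\hat v$. Let $F$ be an irreducible equation of the component of $Z(\hat R)$ through $\hat v$. It depends only on $V_0$, and $\{F=0\}\subset Z(V_0)$. We must show that $F$ has a zero on $O$.

Suppose not. Since $\Pi$ is semisimple, $F$ is then a non-zero constant on $O$. As $a_i+a_i'<\dim R_i$, the orbit $O$ consists of all independent tuples with the same pairing matrices $C_i$ as $v_0$. The polynomial $F$ is a semi-invariant of $\prod_i\GL_{a_i}\times\GL_{a_i'}$, and it is fixed by the stabilizer of $(C_i)$, which preserves $O$. So $F$ involves only those $i$ for which $C_i$ is square and invertible. In these variables the translates of $O$ are dense, so $F$ is $\Pi$-invariant. By the first fundamental theorem and irreducibility, $F$ is the determinant of the pairing matrix for a single $i$, up to a scalar.

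The module $R_i$ cannot be orthogonal. For then $F$ would be a semi-invariant of $\GL_{2a_i}$, which this determinant is not. The case where $R$ contains $\Sym^2\C^m$ is excluded, since there $Z(\hat R)=\hat R$. The table now gives $a_i=1$, and $R_i$ is a spinor module, $\C^{27}$, $\C^{56}$, or the module $\C^7$ of $\SL_7$.

Since $\{F=0\}$ is singular at $\hat v$, the components of $\hat v$ in $R_i\oplus R_i^*$ vanish. So the slice at $\hat v$ contains $R_i\oplus R_i^*$, and the stabilizer of $\hat v$ contains a nilpotent element of rank one on $R_i$. Among irreducible modules of simple groups, only the standard modules of $\SL$ and $\Sp$ admit such elements. In the remaining case $S=\SL_7$, the stabilizer lies in $G_2$ by construction, and $G_2$ has no such element either. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:R}]
Reflect as long as possible, arriving at $(G_r,V_r,\theta_r)$. Suppose that a simple factor $S$ of $G_r$ has index less than one. It is not standard. Factors created by reflections are standard and remain so. Hence $S$ is a factor of $G_D$, and its constituents in $V_r$ occur in $V$ up to duality. In particular, Lemma \ref{lem:pair} applies to $R=V_r|_S$.

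Write $G_D=S\times H$ and $G_r=S\times H_r$. Let $\Pi=\prod\SL(R_i)$, where $R_i$ now runs over the non-trivial constituents of $V|_S$ up to duality. This group contains the image of $S$. It acts on $V$, and on all the reflected spaces, commuting with the other factors.

Fix $v\notin D$. Following the $\kappa$-stable point $p=(v,0)$ through the identifications \eqref{eq:Gr}, we obtain $p_r\in V_r\oplus V_r^*$. Let $\C^*$ scale the cotangent vectors. The identifications are equivariant for $\Pi\times\C^*$. Dualizing a summand changes the action of $\C^*$ only by a central cocharacter, by (ii). So for $\gamma\in\Pi\times\C^*$ we have
\begin{equation}\label{eq:equiv}
\gamma p\in Hp\iff\gamma p_r\in H_rp_r .
\end{equation}

Since $\C^*$ fixes $p$, some cocharacter $\nu$ of $H_r\times\C^*$ fixes $p_r$ and scales the symplectic form non-trivially. The part of $V_r\oplus V_r^*$ on which $\Pi$ acts non-trivially is
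\[
\bigoplus_i(R_i\otimes T_i)\oplus(R_i^*\otimes T_i'),
\]
where $T_i$ and $T_i'$ have dimension $b_i$ and are dual under the symplectic form. Their $\nu$-fixed subspaces pair to zero, so their dimensions add up to at most $b_i$. Thus the component of $p_r$ in this part is given by $a_i$ independent vectors and $a_i'$ independent covectors, with $a_i+a_i'\le b_i$. These form a point $v_0$ as in Lemma \ref{lem:pair}. By \eqref{eq:equiv}, the stabilizer of $v_0$ in $\Pi$ maps $v$ into $Hv$.

By Lemma \ref{lem:pair}, the set of $\gamma\in\Pi$ such that $\gamma v_0$ is killed by a non-zero nilpotent $\xi\in\fs$ has codimension at most one. For such $\gamma$ we have $\xi\gamma v=\eta\gamma v$ for some $\eta\in\operatorname{Lie}H$. So the stabilizer of $\gamma v$ in $\fg$ contains the non-semisimple element $\xi-\eta$.

The orbit map $\Pi\times H\to V$ through $v$ is smooth, because its image contains the open orbit. Hence the points of $V$ with a non-semisimple element in their stabilizer form a set of codimension at most one. This contradicts Lemma \ref{lem:LFD}.
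\end{proof}

\section{Quantum reflections and the logarithmic comparison theorem}\label{sec:quantum}

Let $\cD_V$ be the Weyl algebra of $V$, and put $\Phi(\xi)=\xi_V+\frac12\kappa(\xi)$. The map $\Phi$ is unchanged by the partial Fourier transformation that replaces a summand of $V$ by its dual. For $c_1,c_2\in\fz^*$, put
\[
\cB_V(c_1,c_2)=\bigl\{a\in\cD_V/\cD_V(\Phi-c_1)\ \big|\ \Phi(\xi)a=c_2(\xi)a\text{ for all }\xi\bigr\},\qquad\cA_V(c)=\cB_V(c,c).
\]
Elements are represented by semi-invariant operators of weight $c_2-c_1$. Multiplying representatives gives products $\cB_V(c_2,c_3)\times\cB_V(c_1,c_2)\to\cB_V(c_1,c_3)$.

We first consider $E=\Hom(A,\C^m)$, with $\dim A=N$ and $m'=N-m\ge0$. Let $x_{al}$ be the coordinates, $\Delta_I$ the maximal minors, and $E_{ab}=\sum_lx_{al}\partial_{bl}$. Say that an element of a $\cD_E$-module has \emph{degree} $t$ if each $E_{ab}$ acts on it by $t\delta_{ab}$.

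Let $P_t=\cD_E/\cD_E(E_{ab}-t\delta_{ab})$, and let $\cB_m(t_1,t_2)$ be the part of degree $t_2$ of $P_{t_1}$. Let $E^\circ\subset E$ be the set of surjective maps. The part of degree $t_2$ of $\Gamma(E^\circ,P_{t_1})$ is the space $\cD_{\Gr}(t_1,t_2)$ of global twisted differential operators from $\cO(t_1)$ to $\cO(t_2)$ on $\Gr$. Call $t$ \emph{good} if $t+m'$ is not a negative integer.

\begin{lemma}\label{lem:Capelli}
Let $t_2-t_1\in\Z$, and let $t_2$ be good.
\begin{enumerate}
\item The restriction $\cB_m(t_1,t_2)\to\cD_{\Gr}(t_1,t_2)$ is bijective.
\item If $m'<m$ and $t_1$ is not good, the product $\cB_m(t_1,t_2)\times\cB_m(t_2,t_1)\to\cB_m(t_2,t_2)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Capelli identity \cite{HU}, the operator $\sum_I\Delta_I(\partial)\Delta_I(x)$ acts on elements of degree $t$ by
\[
(t+m'+1)(t+m'+2)\cdots(t+N).
\]
Every element of the kernel or cokernel of $P_{t_1}\to\Gamma(E^\circ,P_{t_1})$ is killed by a power of the ideal of minors. Suppose that one of these modules contains a non-zero element of degree $t_2$. Multiplying by minors, we obtain a non-zero element of degree $t_2+j$, $j\ge0$, which is killed by all minors. The displayed product then vanishes at $t=t_2+j$, contrary to the goodness of $t_2$. Since $\mathfrak{gl}_m$ acts semisimply, (1) follows.

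(2) Here $t_1$ and $t_2$ are integers with $t_1<-m'\le t_2$. By (1), it suffices to show that $\cB_m(t_2,t_1)$ kills all local sections of $\cO(t_2)$. By the first fundamental theorem for $\GL_m$, this space is spanned by invariant operators times products of $t_2-t_1$ operators $\Delta_I(\partial)$. Each $\Delta_I(\partial)$ lowers the degree by one. So it is enough to see that $\Delta_I(\partial)$ kills every local function $f$ of degree $t=-m'$.

Write $x=(g,u)$, where $g$ consists of the columns in $I$ and $u$ of the remaining $m'$ columns. By equivariance we may fix a value of $u$ whose last $m-m'$ rows vanish. Let $E^g_{ab}$ be the part of $E_{ab}$ that involves $g$. On $f(\,\cdot\,,u)$, the operator $E^g_{ab}$ acts by $t\delta_{ab}$ whenever $a>m'$. Now use the Capelli identity in the form
\[
\det(g)\det(\partial_g)=\sum_{\sigma}\operatorname{sgn}(\sigma)\prod_{a=1}^m\bigl(E^g_{a\sigma(a)}+(a-1)\delta_{a\sigma(a)}\bigr),
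\]
with the factors ordered from left to right. The last $m-m'$ factors act first and produce $(t+m')\cdots(t+m-1)=0$.
\end{proof}

Call $c\in\fz^*$ \emph{admissible} for $(G,V,\theta)$ if, for infinitely many integers $j>0$, the product
\[
\cB_V(c,c+j\theta)\times\cB_V(c+j\theta,c)\longrightarrow\cA_V(c+j\theta)
\]
is non-zero.

\begin{proposition}\label{prop:quantum}
Let $(G',V',\theta')$ be a reflection of the rigid triple $(G,V,\theta)$, and let $c$ be admissible. Then there is an admissible parameter $c'$ for $(G',V',\theta')$ such that $\cA_V(c)\cong\cA_{V'}(c')$.
\end{proposition}

\begin{proof}
Use the notation of Section \ref{sec:refl}. The $\mathfrak{gl}_m$-component of $c$ prescribes a degree $t$, and that of $c+j\theta$ prescribes the degree $t+j\theta_m$, where $\theta_m>0$. Since $G=\GL_m\times H$ is reductive, the reduction can be done in two stages. That is, $\cB_V(c_1,c_2)$ is obtained from $\cB_m(t_1,t_2)\otimes\cD_{V''}$ by dividing by $(\Phi-c_1)|_{\operatorname{Lie}H}$ on the right and taking the $c_2$-eigenspace for $\operatorname{Lie}H$.

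If $t$ were not good, Lemma \ref{lem:Capelli}(2) would make the product in the definition of admissibility zero for all large $j$. So $t$ is good, and so are the degrees $t+j\theta_m$ for $j\ge0$ with $j\theta_m\in\Z$. These degrees are also good for $E'$, where the condition is $t+m\notin\Z_{<0}$. Lemma \ref{lem:Capelli}(1) therefore gives
\[
\cB_m(t_1,t_2)\cong\cD_{\Gr}(t_1,t_2)\cong\cB_{m'}(t_1,t_2)
\]
for all these degrees, compatibly with products. For $m'=0$ the last space is to be read as $\C$.

The two Pl\"ucker line bundles on $\Gr$ differ by the character $\det A$. So the two quantum moment maps of $\mathfrak{gl}(A)$ differ by a multiple of the trace, which depends affinely on the degree. This defines an affine map $c\mapsto c'$ whose linear part takes $\theta$ to $\theta'$. Performing the second stage of the reduction, we obtain
\[
\cB_V(c+i\theta,c+j\theta)\cong\cB_{V'}(c'+i\theta',c'+j\theta')\qquad(i,j\ge0,\ i\theta_m,j\theta_m\in\Z),
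\]
again compatibly with products. Both assertions follow.
\end{proof}

Now let $D$ be a reductive linear free divisor. For $s\in\C$, let $\mathrm{Sp}_s=\cD_V\otimes\Lambda^\bullet\fg$ be the Spencer complex of the operators $\xi_V-s\kappa(\xi)$. It has an augmentation $\mathrm{Sp}_s\to\cO_V(*D)h^s$, which is a quasi-isomorphism outside $D$. We use the following result of Granger and Schulze \cite{GS}: the roots of $b_h$ are symmetric about $-1$, and $-1$ is the only integer root.

\begin{theorem}\label{thm:Spencer}
Let $D$ satisfy \textup{(R)}, and suppose that $b_h(s-j)\ne0$ for all integers $j\ge1$. Then $\mathrm{Sp}_s\to\cO_V(*D)h^s$ is a quasi-isomorphism. In particular, the logarithmic comparison theorem holds for $D$.
\end{theorem}

\begin{proof}
Put $u=-1-s$ and $c=(u+\frac12)\kappa$. By symmetry, $b_h(u+j)\ne0$ for all $j\ge0$. So for each $j>0$ there is an operator $L_j$ with $L_jh^{u+j}=h^u$. Projecting to an isotypic component, we may take $L_j$ semi-invariant of weight $-j\kappa$. Then $h^jL_j$ fixes $h^{u+j}$, so $c$ is admissible for $(G_D,V,\kappa)$.

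By Proposition \ref{prop:quantum}, $\cA_V(c)$ is isomorphic to an algebra $\cA_{V_r}(c_r)$, where $V_r$ satisfies the hypotheses of Theorem \ref{thm:flat}. For the Bernstein filtration, $\operatorname{gr}\cA_{V_r}(c_r)$ is a quotient of the ring of invariants of the scheme $\mu_r^{-1}(0)$. By Theorem \ref{thm:flat} this ring is $\C$. Hence
\begin{equation}\label{eq:A}
\cA_V(c)=\C\cdot1 .
\end{equation}

We claim that a $\cD_V$-module $\cN$ supported on $D$ has no non-zero element of weight $u\kappa$. Such an element generates a quotient $P/I\ne0$ of $P=H^0(\mathrm{Sp}_u)$. Write $\cD_Vh^u=P/I_0$. This module is generated by $h^{u+j}$ for every $j\ge0$, so it has no non-zero quotient supported on $D$. Thus $I+I_0=P$. The Lie algebra $\fg$ acts semisimply on $P$, and the part of weight $u\kappa$ is $\cA_V(c)$. By \eqref{eq:A}, one of $I$ and $I_0$ contains $1$. This is absurd, and the claim follows.

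If moreover $\fg$ acts locally finitely on $\cN$, the claim and the reductivity of $\fg$ give
\[
\mathbf R\!\Hom_{\cD_V}(\mathrm{Sp}_u,\cN)=\mathbf R\!\Hom_\fg(\C_{u\kappa},\cN)=0 .
\]

Let $C$ be the cone of $\mathrm{Sp}_s\to\cO_V(*D)h^s$, and let $\cN$ be one of its cohomology modules. It is coherent, twisted equivariant and supported on $D$. The same holds for the cohomology of its dual $\mathbb D\cN$. The transpose of $\xi_V$ is $-\xi_V-\kappa(\xi)$ and $\fg$ is unimodular, so $\mathbb D\,\mathrm{Sp}_s\cong\mathrm{Sp}_u$. Therefore
\[
\mathbf R\!\Hom(\cN,\mathrm{Sp}_s)=\mathbf R\!\Hom(\mathrm{Sp}_u,\mathbb D\cN)=0 .
\]
We also have $\mathbf R\!\Hom(\cN,\cO_V(*D)h^s)=0$, since $h$ acts bijectively on the target. It follows that $\mathbf R\!\Hom(C,C)=0$, that is, $C=0$.

The hypothesis holds for $s=-1$. The logarithmic vector fields are $\cO_V\otimes\fg$, so $\mathrm{Sp}_{-1}$ computes $\cD_V\otimes^{\mathbf L}_{\cD_V(\log D)}\cO_V(D)$. By \cite{CN}, the logarithmic comparison theorem is equivalent to this complex being isomorphic to $\cO_V(*D)$ under the natural map.
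\end{proof}

\section{Tautological systems}

We recall the construction of \cite[Section 4]{NS}. Let $\widetilde V=\C\times V$, with first coordinate $w_0$, and fix $p\in V\setminus D$. Let $\delta_1,\dots,\delta_{n-1}$ be a basis of the linear vector fields killing $h$. Let $\chi$ be the Euler field of $V$, and put $\widetilde\chi=\chi+w_0\partial_{w_0}$. The tautological system $\cM$ with parameter $\beta_0$ is the Fourier--Laplace transform of
\[
\check\cM=\cD_{\widetilde V}\big/\cD_{\widetilde V}\bigl(h-h(p)w_0^n,\ \delta_1,\dots,\delta_{n-1},\ \widetilde\chi-\beta_0\bigr).
\]
Let $\iota$ denote the open embedding of $\{w_0\ne0\}$ into $\widetilde V$.

\begin{theorem}\label{thm:taut}
Let $D$ satisfy \textup{(R)}, and suppose that $b_h\bigl((\beta_0-l)/n\bigr)\ne0$ for all integers $l\ge0$. Then $\check\cM\cong\iota_+\iota^+\check\cM$, and $\check\cM$ and $\cM$ are holonomic. If $\beta_0\in\Z$, both underlie mixed Hodge modules.
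\end{theorem}

\begin{proof}
We use the filtration argument of \cite[Theorem 3.5]{NS}, with Theorem \ref{thm:Spencer} in place of (SK). The $n+1$ operators defining $\check\cM$ span a Lie algebra $\mathfrak a$, and $\check\cM$ is $H^0$ of the Spencer complex $\cD_{\widetilde V}\otimes\Lambda^\bullet\mathfrak a$. Left multiplication by $w_0$ is an injective endomorphism of this complex, with cokernel $\cD_V[\partial_{w_0}]\otimes\Lambda^\bullet\mathfrak a$.

Filter the cokernel by the degree in $\partial_{w_0}$. On the graded piece of degree $l$, right multiplication by $w_0$ is zero, and right multiplication by $w_0\partial_{w_0}$ is multiplication by $l$. This piece is therefore the Spencer complex of $(h,\delta_1,\dots,\delta_{n-1},\chi-ns)$, where $s=(\beta_0-l)/n$. In other words, it is the cone of the morphism $\mathrm{Sp}_{s+1}\to\mathrm{Sp}_s$ given by right multiplication by $h$.

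Our hypothesis gives $b_h(s-j)\ne0$ for all $j\ge0$. By Theorem \ref{thm:Spencer}, the morphism is then identified with the equality $\cO_V(*D)h^{s+1}=\cO_V(*D)h^s$. So all graded pieces are acyclic, and $w_0$ acts bijectively on $\check\cM$. This means that $\check\cM\cong\iota_+\iota^+\check\cM$.

The remaining steps are those of \cite[Proposition 4.5 and Theorem 4.6]{NS}, and they do not use (SK). The module $\iota^+\check\cM$ is the direct image of a regular connection of rank one on the closed orbit $\C^*\times h^{-1}(h(p))$. So $\check\cM$ and $\cM$ are holonomic. For $\beta_0\in\Z$ this connection is trivial, so $\check\cM$ underlies a mixed Hodge module. In that case $\cM$ is the Radon transform $\mathcal R^\circ_c$ of the direct image of $\cO_{h^{-1}(h(p))}$ in $\mathbb P(\widetilde V)$, and this functor lifts to mixed Hodge modules.
\end{proof}

Together with Theorem \ref{thm:R}, this completes the proofs of the theorems in the introduction.

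\medskip\noindent
\textbf{Remark:} Condition (R) also holds for some divisors with an alternating factor. The discriminant in $\Lambda^2\C^5\otimes\C^4$ has indices $\frac65$ and $\frac54$, so it satisfies (R), as do its castling transforms.

However, (R) does not always hold. Let $\SL_5\times\GL_3\times\GL_2\times\GL_1$ act on
\[
(\Lambda^2\C^5\otimes\C^3)\oplus\Hom(\C^2,(\C^3)^*)\oplus\Hom(\C,\C^2).
\]
The group and the space have dimension $38$. A vector of the first summand determines a quadratic form on $(\C^3)^*$ with coefficients of degree $5$. Its determinant is the basic relative invariant, of degree $15$, and the generic stabilizer of that summand is $\SO_3$ \cite{SK}. The other summands define a flag in $(\C^3)^*$, so there is an open orbit. Restricting the form to the plane and to the line of the flag gives irreducible relative invariants of degrees $14$ and $9$. As $15+14+9=38$, the discriminant is a linear free divisor. The indices are $\frac9{10}$, $2$ and $1$, so no reflection applies and (R) fails. Our results leave the comparison theorem open for divisors of this kind.

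\end{document}
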